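# The Number of Shells of the Capacity-Achieving Input of the Vector Gaussian Channel, Uniformly in the Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the input of an $n$-dimensional Gaussian channel is confined to a ball of radius $\mathsf A$, capacity is achieved by a distribution on finitely many concentric shells. For $n=1$, their number was recently shown to grow like $\mathsf A^{4/3}$. This paper determines the number of shells, and the distribution of their radii, up to a factor $1+o(1)$ whenever the signal-to-noise ratio $\mathsf A^2/n$ tends to infinity. The dimension may vary with $\mathsf A$ in any manner.

The $4/3$ law turns out to describe only the range $\mathsf A\gg n^{3/2}$. For $\mathsf A\ll n^{3/2}$, the number of shells is asymptotic to $\mathsf A^2/(4n)$, one quarter of the signal-to-noise ratio. A single differential equation gives both laws and the crossover between them. For all $n$ and $\mathsf A$, the number of shells is within absolute constant factors of $1+\min\{\mathsf A^2/n,\mathsf A^{4/3}\}$. The proof rests on a comparison principle derived from total positivity.

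## I. Introduction

Consider the channel
$$\boldsymbol Y=\boldsymbol X+\boldsymbol Z,\qquad \|\boldsymbol X\|\le \mathsf A,$$
where $\boldsymbol Z$ is standard Gaussian in $\mathbb R^n$ and independent of $\boldsymbol X$. The input $\boldsymbol X^\star$ that maximizes $I(\boldsymbol X;\boldsymbol Y)$ is unique and radially symmetric, and its norm takes finitely many values [1]–[4]. We write these as
$$x_1>x_2>\dots>x_K\ge 0,\qquad K=K(n,\mathsf A),$$
so that an atom at the origin counts as a shell.

In coding problems $n$ is a block length and $\mathsf A^2=n\cdot\mathsf{snr}$, so the two parameters are large together. The natural form of the counting problem is therefore the following.

*How many shells does the optimal input have, as a function of both $n$ and $\mathsf A$?*

We answer this question to leading order.

### A. Prior Work

Dytso, Yagli, Poor and Shamai [4] obtained the first bound, $K=O(\mathsf A^2+n\mathsf A+n)$, from Karlin's oscillation theorem. At a fixed signal-to-noise ratio it is of order $n^{3/2}$. Dytso, Al, Poor and Shamai [5] characterized when a single shell is optimal. For large $n$, this holds up to $\mathsf A\approx1.86\sqrt n$.

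Much more is known for $n=1$. Abbott and Machta [6] predicted the exponent $4/3$ by treating the input as a slowly varying lattice. Lower bounds of order $\mathsf A\sqrt{\log \mathsf A}$ and $\mathsf A^{4/3}$ were proved in [7] and [8]. Fan, Zou, Gao and Wang [9] and, independently, Li [10] then showed that the number of mass points is asymptotic to $\frac{3}{4\pi}(3\pi/2)^{1/3}\mathsf A^{4/3}$. Both proofs compare the optimizer with its own reflections or translates. These symmetries are not available for radial distributions when $n>1$.

We borrow three ideas from earlier work:

- counting sign changes with the oscillation theorem, from [4];
- the slowly varying lattice, from [6];
- reading the optimality condition as a phase shift of half a period, as in [10].

Our Lemma 2 is a nonlinear relative of two classical facts: the fundamental theorem of algebra for monosplines [11], and Markov's monotonicity of quadrature nodes.

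### B. Contributions and Paper Outline

1. Section II states the main results.
2. Section III proves a comparison principle, which bounds the optimal radii by those of a test measure.
3. Section IV applies it to explicit test measures and proves the counting law. The analytic estimates are given in Appendices A and B.
4. Section V concludes the paper.

### C. Notation

Radial functions are written as functions of the radius. The heat semigroup on $\mathbb R^n$ is $P_tF(\boldsymbol x)=\mathbb E F(\boldsymbol x+\sqrt t\boldsymbol Z)$. It also acts on measures, and the constant $1$ stands for Lebesgue measure.

A *shell measure* is a finite sum of positive uniform measures on spheres centered at the origin. The number of sign changes of $\nu$ along the radius is $S(\nu)$. The area of the unit sphere is $\omega_n$, and $\phi$ is the standard normal density. We put
$$N(r)=\#\{k:x_k\le r\},\qquad \bar r=\sqrt{r^2+n},\qquad \hat r=\sqrt{r^2+2n}.$$

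## II. Main Results

Let $q_\star$ be the solution, positive on $(0,\mathsf A)$, of
$$\frac{n\,q}{r}-2q^2q'=\pi,\qquad q(\mathsf A)=0. \tag{1}$$
For $y=q^3$, the equation reads $y'=\frac32(ny^{1/3}/r-\pi)$. The right side increases with $y$, so the solution integrated inward from $\mathsf A$ is unique. By scaling,
$$\frac1{2\pi}\int_0^{\mathsf A}q_\star=n^2\,\mathcal K\big(\mathsf A/n^{3/2}\big),$$
where $\mathcal K(a)$ denotes the left side for $n=1$ and $\mathsf A=a$.

**Theorem 1.** *As $\mathsf A^2/n\to\infty$, uniformly over $n\ge1$,*
$$\sup_{0\le r\le \mathsf A}\Big|N(r)-\frac1{2\pi}\int_0^r q_\star\Big|=o\big(\min\{\mathsf A^2/n,\ \mathsf A^{4/3}\}\big).$$
*In particular,*
$$K(n,\mathsf A)=(1+o(1))\;n^2\,\mathcal K\big(\mathsf A/n^{3/2}\big).$$

**Corollary 1.**

1. *If $\sqrt n\ll \mathsf A\ll n^{3/2}$, then*
$$K\sim\frac{\mathsf A^2}{4n},$$
*and the normalized energies $x_k^2/\mathsf A^2$ become equidistributed on $[0,1]$.*
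2. *If $\mathsf A\gg n^{3/2}$, then*
$$K\sim\frac{3}{8\pi}\Big(\frac{3\pi}2\Big)^{1/3}\mathsf A^{4/3}.$$

For $n=1$, each nonzero shell consists of two points, so part 2 gives a new proof of the counting law of [9], [10].

**Theorem 2.** *There are absolute constants $c,C>0$ such that, for all $n\ge1$ and $\mathsf A>0$,*
$$c\le\frac{K(n,\mathsf A)}{1+\min\{\mathsf A^2/n,\ \mathsf A^{4/3}\}}\le C .$$

*Remark 1.* The quadratic dependence on $\mathsf A$ in the bound of [4] is thus correct for $\sqrt n\le\mathsf A\le n^{3/2}$, with coefficient of order $1/n$. At a fixed signal-to-noise ratio, the number of shells stays bounded as $n\to\infty$.

*Remark 2.* Equation (1) has a simple meaning. Shells with local spacing $2\pi/q$ produce a ripple in the information density. For a perfect lattice on the line, the maxima of the ripple lie halfway between the atoms. Optimality requires them to lie on the atoms, which calls for a phase shift of $\pi$. The radial drift of the noise supplies $nq/r$, and the variation of the spacing supplies $-2q^2q'$. The first mechanism dominates when $\mathsf A\ll n^{3/2}$, and the second when $\mathsf A\gg n^{3/2}$.

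## III. A Comparison Principle

### A. Optimality Conditions and Sign Changes

For a shell measure $\beta$, define
$$\psi_\beta=P_1\log P_1\beta .$$
This function is analytic in $r^2$ and tends to $-\infty$ as $r\to\infty$. Put $\mu=\mathrm e^{h(\boldsymbol Y^\star)}P_{\boldsymbol X^\star}$ and $\psi=\psi_\mu$.

**Lemma 1.** *We have $\psi\ge0$ on $[0,\mathsf A]$, $\psi(x_k)=0$ for all $k$, and $x_1=\mathsf A$.*

*Proof.* The function $\psi$ is the capacity minus the information density, so the first two statements are the usual optimality conditions [3], [4]. The identity $\nabla\log P_1\mu(\boldsymbol y)=\mathbb E[\boldsymbol X^\star|\boldsymbol Y^\star=\boldsymbol y]-\boldsymbol y$ gives $\psi'(x_1)<0$. This forces $x_1=\mathsf A$. ∎

The radial heat kernel is a noncentral chi-square kernel, and is therefore extended totally positive. We use the following standard facts for radial $\nu$ of polynomial growth.

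- **(O1)** Unless $P_t\nu\equiv0$, it has at most $S(\nu)$ positive zeros, counted with multiplicity [12].
- **(O2)** Every alternating pattern of signs taken by $P_t\nu$ is taken by $\nu$ in the same order [12].
- **(O3)** Sturm's theorem [13]: for a bounded solution of a radial heat equation on $r\ge r_1$, the number of sign changes at a given time is at most the number along the initial and lateral boundary.

The logarithm is increasing. Hence (O1) and (O2) also hold with $\psi_\gamma-\psi_\beta$ in place of $P_t\nu$ and $\gamma-\beta$ in place of $\nu$. Likewise, for $0<t\le1$,
$$\#\{\text{positive zeros of }\psi_\beta\}\le S(P_t\beta-1)\le S(\beta-1).$$

This has two consequences. First, if $\beta$ has $m$ shells, then $\psi_\beta$ has at most $2m$ positive zeros. If it has exactly $2m$, then they are simple and all radii of $\beta$ are positive. We call such a $\beta$ *full*, and we write its radii and zeros as
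$$b_1>\dots>b_m,\qquad z_1>\dots>z_{2m}.$$
Second, the interior shells of $\mu$ are multiple zeros of $\psi$, so
$$S(P_t\mu-1)\ge 2K-3,\qquad 0<t\le1. \tag{2}$$

### B. Measures with Prescribed Zeros

Let $\beta$ be full, and let $\gamma$ be any shell measure. Applying (O2) to $\psi_\gamma-\psi_\beta$ gives two interlacing rules.

- **(I1)** If the signs of $\psi_\gamma$ at $z_1,\dots,z_{2m}$ are $+,-,\dots,+,-$, then $\gamma$ has at least $k$ shells outside $b_k$, for each $k$.
- **(I2)** If these signs are $-,+,\dots,-,+$, then $\gamma$ has at least $m-k+1$ shells inside $b_k$, for each $k$. The last sign is not needed if $\gamma$ has an atom at the origin.

**Lemma 2.** *For every $z_1>\dots>z_{2m}>0$, there is a unique full measure $\mathcal B(z)$ with these zeros. If all $z_i$ are strictly increased, then all radii of $\mathcal B(z)$ strictly increase.*

*Proof.* Two distinct measures with $m$ shells each have a difference with at most $2m-1$ sign changes. By (O1), the map from radii and masses to $(\psi_\beta(z_i))_{i\le 2m}$ is therefore injective. This proves uniqueness. A continuous injection has nonzero local degree, so the set of attainable $z$ is open.

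Two sets of zeros that interlace have ordered radii, by (I1). Subdividing a segment of attainable $z$ into short steps then shows that the radii increase strictly along the segment whenever all the $z_i$ do.

Next, some attainable $z$ has arbitrarily large coordinates. Give a shell of radius $b\ge1$ the mass $C_nb^{n-1}$, with $C_n$ so large that this shell alone makes $\psi_\beta(b)>0$. Place $m$ such shells one after another, each very far out. A far shell changes $\psi_\beta$ arbitrarily little on a given compact set. We can thus keep $\psi_\beta$ negative at a large radius inside the innermost shell, and at a point between each two consecutive shells. The resulting measure is full.

Finally, move these zeros down along a straight segment to the desired $z$. The radii decrease, so they remain bounded. The total mass remains bounded above and below, because $\psi_\beta(z_1)=0$. Any limit measure has at most $m$ shells and $2m$ positive zeros, so it is full. The attainable part of the segment is therefore both open and closed. ∎

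**Theorem 3.** *Let $\beta$ be full, and let $j\ge0$.*

1. *Suppose that $K>m-j$, and that $x_k>z_{2(k+j)-1}$ and $x_{k+1}>z_{2(k+j)}$ for $1\le k\le m-j$. Then $x_k>b_{k+j}$ for these $k$.*
2. *Suppose that $K\le m+j$, and that $x_{k+j}<z_{2k-1}$ for $1\le k\le K-j$. Then $x_{k+j}<b_k$ for these $k$.*

*Proof.* Let $\gamma=\mathrm e^{-\tau}\mu$, so that $\psi_\gamma=\psi-\tau$. The number $\tau>0$ will be smaller than the finitely many positive values of $\psi$ used below.

1. For $k\le m-j$, take $z'_{2k}=x_{k+1}$, and take $z'_{2k-1}$ just below $x_k$, at a point where $\psi>0$. By (I1), the radii of $\mathcal B(z')$ satisfy $b'_k<x_k$. We have $z'_i>z_{i+2j}$. Choose $z''_i<z'_i$ just above $z_{i+2j}$. Lemma 2 gives $b''_k<b'_k$. Rule (I2), applied to $\mathcal B(z'')$ with $\beta$ as the second measure, gives $b_{k+j}<b''_k$.

2. For $k\le K-j$, take $z'_{2k-1}=x_{k+j}$. Take $z'_{2k}$ just above $x_{k+j+1}$, at a point where $\psi>0$, with the convention $x_{K+1}=0$. If $x_K=0$, choose the last two points instead after $\tau$, both positive and so small that $\psi<\tau$ there. By (I2), $x_{k+j}<b'_k$. We have $z'_i<z_i$. Choose $z''_i>z'_i$ just below $z_i$. Lemma 2 and (I1) give $b'_k<b''_k<b_k$. ∎

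## IV. Proof of the Counting Law

Put $Q=\min\{\mathsf A/n,\mathsf A^{1/3}\}$, so that $Q\mathsf A=\min\{\mathsf A^2/n,\mathsf A^{4/3}\}$. It suffices to prove Theorem 1 along sequences for which $\mathsf A^2/n\to\infty$ and
$$nQ/\mathsf A\to\lambda,\qquad Q^3/\mathsf A\to\eta .$$
Here $\max\{\lambda,\eta\}=1$. Constants may depend on the profiles chosen below, but not on the position in the sequence.

### A. Profiles

For $q(r)=Qh(r/\mathsf A)$, the left side of (1) converges to
$$\Phi_h(\xi)=\lambda h(\xi)/\xi-2\eta h(\xi)^2h'(\xi),\qquad \xi=r/\mathsf A.$$

**Lemma 3.** *For every small $\delta>0$, there are $\epsilon,\xi_0\in(0,1)$ and polynomials $h_\pm$ with the following properties.*

1. *$h_->0$ on $(\xi_0,1)$, with simple zeros at both ends, and $\Phi_{h_-}<\pi-3\epsilon$ on $[\xi_0,1]$.*
2. *$h_+>0$ on $(0,2)$, with a simple zero at $2$, and $\Phi_{h_+}>\pi+3\epsilon$ on $(0,1]$.*
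3. *If $\lambda=0$, then $h_+(0)>0$. If $\lambda>0$, then $h_+(0)=0$, and $L=\lambda h_+'(0)$ can be made as large as desired with $\epsilon$ fixed.*
4. *$\int_0^1h_+-\int_{\xi_0}^1h_-<\delta$.*

*Proof.* For small $\tau$, start from the solutions of $\Phi_h=\pi\pm\tau$. If $\eta>0$, take those that vanish at $1\pm\tau$. If $\eta=0$, they are $(\pi\pm\tau)\xi$. They are bounded, and they have a common limit as $\tau\to0$. Put $\epsilon=\tau/4$. We modify them near the ends.

*Lower profile.* Join it to $(1,0)$ by a line segment, starting at $\xi=1-\tau$ if $\eta=0$, and at a point of very small height if $\eta>0$. Then take the minimum with a steep line $\ell(\xi-\xi_0)$, where $\xi_0$ is small. When $\eta>0$, on this line
$$\Phi_h\le h/\xi_0-2\eta\ell h^2\le1/(8\eta\ell\xi_0^2),$$
which is small for large $\ell$. When $\eta=0$, lowering $h$ lowers $\Phi_h$.

*Upper profile.* Continue it beyond a neighborhood of $1$ so that it has a simple zero at $2$. If $\lambda>0$, then $h(\xi)\to0$ as $\xi\to0$. Indeed, when $\eta>0$, we have $\eta(h^2)'\ge\lambda/(2\xi)$ wherever $h\ge2(\pi+\tau)\xi/\lambda$. We can therefore pick a small $\xi_1$ with $h(\xi_1)$ small and $h'(\xi_1)>0$. On $(0,\xi_1]$, replace $h$ by $\min\{h(\xi_1),L\xi/\lambda\}$. For large $L$, this preserves $\Phi_h\ge\pi+\tau$.

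Since $\Phi_h$ is affine in $h'$, the corners can be rounded with arbitrarily small loss. Polynomial approximation in $C^1$, keeping the zeros at the ends, completes the proof. ∎

Extend $h_-$ by zero on $[0,\xi_0]$. Comparing solutions of (1) inward from $\mathsf A$ gives, far enough along the sequence,
$$Qh_-(r/\mathsf A)\le q_\star(r)\le Qh_+(r/\mathsf A). \tag{3}$$

### B. Test Measures

Let $M=\log(Q\mathsf A)$. We use three frequency functions $q$.

- **(a)** $q(r)=Qh_-(r/\mathsf A')$ on $(\xi_0\mathsf A',\mathsf A')$. Here $\mathsf A'=(1+o(1))\mathsf A$ is determined by $\int_{\mathsf A}^{\mathsf A'}q=M$.
- **(b)** If $\lambda=0$: $q(r)=Qh_+(r/\mathsf A)\chi(r)$, between the zero of $\chi$ and $2\mathsf A$. To define $\chi$, let $R=\delta Q^2$. Let $\chi_0$ be smooth and nondecreasing, equal to $u-1$ for $u\le3/2$ and to $1$ for $u\ge5/2$. Then $\chi$ is the convolution of $\chi_0(\cdot/R)$ with a centered Gaussian density of standard deviation $Q$.
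- **(c)** If $\lambda>0$: $q(r)=Qh_+(r/\mathsf A)$ on $(0,2\mathsf A)$.

Let $\Theta$ be a primitive of $q$, and define
$$\widetilde\Theta(r)=\Theta(\hat r)-2q(r)^2q'(r),\qquad \Phi=\widetilde\Theta-\Theta .$$

Let $I$ be the range of $\Theta$, shortened by $M$ at each end. In case (c), we instead place the lower end of $I$ at $\widetilde\Theta(0)+2\pi$. On the radii used below, $\widetilde\Theta'=(1+o(1))q$.

We also need a tolerance $e(r)$. In cases (a) and (b), let $e=2\epsilon$. In case (c), let $e$ be a fixed smooth nonincreasing function of $r/\mathsf A$ that equals $\pi$ near $0$ and then falls to $2\epsilon$. Because $\Phi_{h_+}(0+)=L$ is large, this can be done so that $\Phi_{h_+}>\pi+e+\epsilon$. Lemma 3 then gives
$$\begin{aligned}
\Phi&<\pi-e&&\text{in case (a)},\\
\Phi&>\pi+e&&\text{on }[3R,\mathsf A]\text{ in case (b), and on }[0,\mathsf A]\text{ in case (c)}.
\end{aligned}\tag{4}$$

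**Lemma 4.** *Far enough along the sequence, the following holds. Let $\theta_1>\dots>\theta_m$ be the points of $I$ in any given residue class modulo $2\pi$. (The upper end of $I$ may be moved by a bounded amount.) Then there is a full measure whose radii satisfy $\Theta(b_i)=\theta_i$ and whose zeros satisfy*
$$\begin{aligned}
\widetilde\Theta(z_{2i-1})&<\theta_i+\pi<(\widetilde\Theta+e)(z_{2i-1}),\\
(\widetilde\Theta-e)(z_{2i})&<\theta_i-\pi<\widetilde\Theta(z_{2i}).
\end{aligned}\tag{5}$$

The proof is given in Appendix A.

### C. Proof of the Lower Bound

Use case (a), and define $r_0$ by $\widetilde\Theta(r_0)=\min I+\pi$. Put
$$T(r)=\widetilde\Theta(\max\{r,r_0\}),\qquad G=\max_{k\le K}\{T(x_k)+2\pi k\}.$$
Let $j$ be the largest integer with $G-2\pi(j+1)\ge\widetilde\Theta(\mathsf A)$. Since $x_1=\mathsf A$, we have $j\ge0$. Take the test measure with phases
$$\theta_i=G-2\pi(i+j)-\pi+2\epsilon,\qquad i=1,\dots,m,$$
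continued down to $\min I$.

Since $G-2\pi K\ge\widetilde\Theta(r_0)$, we have $m\ge K-j$. By (5),
$$\widetilde\Theta(z_{2i-1})>G-2\pi(i+j)\ge T(x_{i+j}),$$
so $z_{2i-1}>x_{i+j}$. Part 2 of Theorem 3 now gives $x_{i+j}<b_i$ for all $i\le K-j$.

Let $k$ attain the maximum defining $G$. Then $k\ge j+1$. If $x_k>r_0$, then (4) gives
$$\Theta(b_{k-j})=\Theta(x_k)+\Phi(x_k)-\pi+2\epsilon<\Theta(x_k),$$
contradicting $x_k<b_{k-j}$. Hence $x_k\le r_0$, and $G=\widetilde\Theta(r_0)+2\pi K$.

It follows that $2\pi(K-i)\ge T(x_i)-\widetilde\Theta(r_0)$ for every $i$. Apply this to the innermost shell of radius at least $r$. Uniformly in $r\le\mathsf A$, we obtain
$$N(r)\ge\frac{Q\mathsf A}{2\pi}\int_0^{r/\mathsf A}h_--o(Q\mathsf A). \tag{6}$$

### D. Proof of the Upper Bound

Use case (b) or (c), according to the value of $\lambda$. In case (b), define $r_0$ by $\widetilde\Theta(r_0)=\min I-\pi$. In case (c), let $r_0=0$. Put $\Theta^+=\widetilde\Theta-e$ and
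$$G=\min_{r_0\le r\le\mathsf A}\big\{\Theta^+(r)+2\pi\,\#\{k:x_k>r\}\big\}.$$
The minimum is attained at a point $r_*$ that is either $r_0$ or the radius of a shell. By minimality,
$$N(r)-N(r_*)\le\frac{\Theta^+(r)-\Theta^+(r_*)}{2\pi},\qquad r_*\le r\le\mathsf A. \tag{7}$$
We first show that $r_*$ is close to the origin, and then we bound $N(r_*)$.

Take the test measure whose phases are $\theta_{k+j}=G+\pi-2\pi k$. Here $j\ge0$, because $I$ extends beyond $\Theta^+(\mathsf A)\ge G$.

By the definition of $G$, any $r\ge r_0$ with $\Theta^+(r)<G-2\pi(k-1)$ has at least $k$ shells of $\mu$ outside it. Together with (5), this verifies the hypotheses of part 1 of Theorem 3. Therefore
$$x_k>b_{k+j},\qquad 1\le k\le m-j. \tag{8}$$

Suppose that $r_*=x_k$. Then
$$\theta_{k+j}=\Theta(x_k)+\Phi(x_k)-e(x_k)-\pi .$$
If this phase lies in $I$ and (4) applies at $x_k$, then $b_{k+j}>x_k$, contradicting (8). We conclude that
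$$r_*\le3R\ \text{ in case (b)},\qquad \widetilde\Theta(r_*)\le\widetilde\Theta(0)+4\pi\ \text{ in case (c)}.$$

The remaining shells are controlled by two lemmas, proved in Appendix B.

**Lemma 5.** *Let $0<\rho_0\le\sqrt n/2$. If $\mu$ has no shell with radius in $(\rho_0,10\rho_0)$, then $N(\rho_0)\le2$.*

**Lemma 6.** *Let $\lambda=0$. Suppose that $r_1\in[R/2,4R]$ is at distance at least $c/Q$ from every $x_k$. Then $N(r_1)\le C_0r_1^2+o(Q^4)$, where $C_0$ is an absolute constant.*

*Case (b).* Here $Q\mathsf A=Q^4$. By (7), the interval $(r_*,r_*+1]$ contains $O(Q)$ shells. It therefore contains a point $r_1$ as in Lemma 6, and so
$$N(r_*)\le(16C_0\delta^2+o(1))\,Q\mathsf A .$$

*Case (c).* For $r=O(\sqrt n)$ we have $\widetilde\Theta(r)-\widetilde\Theta(0)=(1+o(1))Lr^2/(2n)$. Hence $r_*\le\sqrt n/200$ when $L$ is large.

Let $k_*$ be the number of shells outside $r_*$. The phase $\theta_{k+j}$ belongs to $I$ for $1\le k\le k_*-1$. All test radii exceed $\sqrt{2n}$. So (8) shows that $\mu$ has at most one shell in $(r_*,\sqrt{2n}]$. Lemma 5 then applies with $\rho_0=\sqrt n/200$ or with $\rho_0=\sqrt n/20$, and gives $N(r_*)\le2$.

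In both cases, (7) yields, uniformly in $r\le\mathsf A$,
$$N(r)\le\frac{Q\mathsf A}{2\pi}\int_0^{r/\mathsf A}h_++(16C_0\delta^2+o(1))\,Q\mathsf A. \tag{9}$$

### E. Proof of Theorems 1 and 2 and Corollary 1

Combine (3), (6), (9) and part 4 of Lemma 3, and let $\delta\to0$. The same bounds show that $\int_0^{\mathsf A}q_\star$ is of order $Q\mathsf A$. This proves Theorem 1.

The limiting profile is $h=\pi\xi$ when $\eta=0$, and $h=(3\pi(1-\xi)/2)^{1/3}$ when $\lambda=0$. Integrating gives Corollary 1.

For Theorem 2, it remains to bound $K$ when $\mathsf A^2/n$ is bounded. The proof of (9) used only $x_1\le\mathsf A$, so it also applies to the optimizer for any smaller amplitude. Suppose that $K(n,\mathsf A)\to\infty$ along a sequence with $\mathsf A^2/n$ bounded. Choose $\mathsf A_1\ge\mathsf A$ such that $\mathsf A_1^2/n\to\infty$ and $\mathsf A_1^2/n=o(K)$. Applying (9) with amplitude $\mathsf A_1$ gives $K=O(\mathsf A_1^2/n)$, a contradiction. ∎

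## V. Concluding Remarks

The optimal input of the amplitude-constrained Gaussian channel has two high-SNR regimes, separated by $\mathsf A\asymp n^{3/2}$. Below that scale, the radial drift of the noise spaces the shells about $4n$ apart in energy, on average. Above it, the scalar $4/3$ law takes over.

The proof gives no rate for the $o(1)$ term. It also does not determine the exact limiting number of shells at a fixed signal-to-noise ratio. Both questions could be approached with more accurate test measures.

The comparison principle needs no symmetry and no prior information about the gaps between shells. Its main ingredient is total positivity, so it should also be useful for other channels with totally positive kernels.

## Appendix A: Proof of Lemma 4

### 1) The radial kernel

Let $p(r,\cdot)$ be the density of $\|\boldsymbol x+\boldsymbol Z\|$, where $\|\boldsymbol x\|=r$. The Bessel ratio $B_n=I_{n/2}/I_{n/2-1}$ is increasing and satisfies $B_n'=1-B_n^2-(n-1)B_n/y$. It also obeys the bounds [14]
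$$\frac y{n+y}\le\frac{2y}{n-1+\sqrt{(n+1)^2+4y^2}}\le B_n(y)\le\min\Big\{1,\frac yn\Big\}. \tag{10}$$
For $n=1$ these are elementary, since $B_1=\tanh$. Substituting the middle bound into the differential equation gives $0\le B_n'(y)\le n/y^2$. Hence
$$\big|\partial_\rho^2\log p(r,\rho)+1\big|=\Big|r^2B_n'(r\rho)-\frac{n-1}{\rho^2}\Big|\le \frac n{\rho^2}.$$

The variable $\|\boldsymbol x+\boldsymbol Z\|$ is a 1-Lipschitz function of $\boldsymbol Z$, and its mean is within $1$ of $\bar r$. Gaussian concentration and the last display therefore give, for $\rho=\bar r+u\ge\sqrt n+5$,
$$-C(1+u^2)\le\log p(r,\rho)\le C-\tfrac12(|u|-2)_+^2. \tag{11}$$
The lower bound requires $\bar r\ge\sqrt n+5$ as well.

If $r^2/n\to\infty$, then $\|\boldsymbol x+\boldsymbol Z\|-\bar r$ is asymptotically standard normal. The same second-derivative bound then gives
$$\log p(r,\bar r+u)=\log\phi(u)+o(1+u^2),\qquad |u|\le r/2. \tag{12}$$

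### 2) Construction of the measure

Let $d(r)$ be the distance from $r$ to the nearer end of the domain of $q$, and let $a=2\pi/q$. The following properties of (a)–(c) follow directly from the definitions. They hold at all radii whose phase is within $O(1)$ of $I$.

- We have $d\to\infty$, $q^2\le Cd$, and $|q^{(i)}|\le Cq/d^i$ for $i\le3$. Where $q\ge1$, these derivative bounds extend to complex discs of radius $100q$.
- In cases (a) and (c), $nq/r\le C$. In case (b), $n/r\to0$.
- We have $|a'|\le\varsigma$, where $\varsigma\to0$ in cases (a) and (b), and $\varsigma=C/L+o(1)$ in case (c). We take $L$ so large that $\varsigma$ is much smaller than $\epsilon$.
- At both ends of $I$, $q\to0$.

For a scalar lattice of spacing $2\pi/q$, define
$$F_q(y)=\frac{2\pi}q\sum_{k\in\mathbb Z}\phi\Big(y-\frac{2\pi k}q\Big),\qquad \Psi_q(\theta)=(\phi*\log F_q)(\theta/q).$$
The function $\Psi_q$ is even and $2\pi$-periodic. It is strictly decreasing on $[0,\pi]$, because the heat flow on a circle preserves this shape. For $|\theta|\le\pi$,
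$$q^2\Psi_q(\theta)\to-\theta^2/2\quad(q\to0),\qquad \mathrm e^{q^2}\Psi_q(\theta)\to2\cos\theta-1\quad(q\to\infty).$$

Put $\theta_0=\pi-\epsilon$, $\kappa=qq'$, $\Delta=q^3q''/6+\kappa^2/2$, and
$$U=\mathrm e^{-4\kappa^2}\big(\mathrm e^{2\Delta+2\kappa^2}-2\mathrm e^{8\Delta}\cos\theta_0\big),\qquad 
\log W=-\frac{U\,\Psi_q(\theta_0)}{1-2\cos\theta_0}.$$
The quantities $\kappa$ and $\Delta$ are bounded, and they tend to zero wherever $q$ stays bounded.

Let $\beta$ give mass $W(b_i)\,a(b_i)\,\omega_nb_i^{n-1}$ to the shell of radius $b_i$. Then
$$f(\rho):=P_1\beta(\rho)=\sum_iW(b_i)\,a(b_i)\,p(\rho,b_i).$$

We shall show that
$$\begin{aligned}
\psi_\beta(r)&<0&&\text{when }\widetilde\Theta(r)=\theta_i\pm\pi,\\
\psi_\beta(r)&>0&&\text{when }\widetilde\Theta(r)=\theta_i\pm(\pi-e(r)).
\end{aligned}\tag{13}$$
These signs produce $2m$ zeros located as in (5), which proves the lemma.

Fix one of the points $r$ in (13). We first record a global bound:
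$$-C\big(1+a(\hat r)^2+(\rho-\bar r)^2\big)\le\log f(\rho)\le C\big(1+a(\hat r)^2\big)+\tfrac1{10}(\rho-\bar r)^2 . \tag{14}$$
The upper bound follows from (11), from $\log W\le C+a^2/4$, from $|a'|\le\varsigma$, and from $|\bar\rho-\hat r|\le|\rho-\bar r|$. The lower bound holds at $\rho=\bar r$ by (11). It extends to all $\rho$ because $\log f+\rho^2/2$ is convex and is bounded above near $\bar r$.

If (13) failed along a subsequence, we could assume that $q(\hat r)$ tends to zero, to a positive limit, or to infinity. We treat these cases in turn.

### 3) The case $q\to0$

Write $a=a(\hat r)$, so that $a\to\infty$. By (14), it suffices to estimate $\log f(\rho)$ for bounded $\rho-\bar r$, up to an error $o(a^2)$. For such $\rho$ we have $\bar\rho=\hat r+O(1)$. Also, $\log W=(1+o(1))\,\theta_0^2a^2/(8\pi^2)$.

If $\widetilde\Theta(r)=\theta_i\pm\pi$, then every shell is at distance at least $(1-C\varsigma)a/2$ from $\hat r$. Since $\theta_0<\pi$, the upper bound in (11) gives $\log f\le-ca^2$.

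For the positive signs, suppose first that $e(r)=\pi$. Then $\hat r=b_i+o(1)$, and the lower bound in (11) gives $\log f\ge ca^2$. Otherwise $r^2/n\to\infty$, and (12) gives
$$\log f\ge\frac{a^2}{8\pi^2}\big(\theta_0^2-(\pi-2\epsilon)^2-o(1)\big)\ge ca^2 .$$
This case covers both ends of the test measure.

### 4) The case $q\to q_0\in(0,\infty)$

Here $r^2/n\to\infty$, and the shells near $\hat r$ converge to a lattice with constant weights. By (12), (14) and dominated convergence,
$$\psi_\beta(r)=\Psi_{q_0}\big(\widetilde\Theta(r)-\theta_i\big)-\Psi_{q_0}(\theta_0)+o(1).$$
The strict monotonicity of $\Psi_{q_0}$ gives (13).

### 5) The case $q\to\infty$

Unless indicated otherwise, quantities are evaluated at $r$. We have $d\ge cq^2$ and $n/r\to0$.

Let $\beta^0$ be $\beta$ with $W$ replaced by $1$, and put $\zeta=\mathrm e^{\mathrm i(\Theta-\theta_i)}$. Near $r$, Poisson summation gives $\beta^0-1=2\,\mathrm{Re}\,[\zeta/(1-\zeta)]$, as a boundary value from the upper half-plane. We claim that, for $t\in\{1,2\}$,
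$$P_t(\beta^0-1)(r)=2\mathrm e^{-tq^2/2}\Big[\mathrm e^{t^3\Delta}\cos\Big(\Theta-\theta_i+\frac{tnq}{2r}-\frac{t^2q^2q'}2\Big)+o(1)\Big]. \tag{15}$$

To prove this, write $\|\boldsymbol x+\sqrt t\boldsymbol Z\|=\sqrt{y^2+T}$, where $y\sim\mathcal N(r,t)$ and $T\sim t\chi^2_{n-1}$ are independent. Put $D=T/(2r)$. Beyond $qr$, the density of $T$ is at most $\mathrm e^{-cqr}$, and $qr\ge cq^3$. Using (11) as well, we may restrict to $T\le qr$ and to a $y$-interval extending about $20q$ on each side of $r$. The error is $O(\mathrm e^{-5q^2})$. We choose the ends of this interval where $\zeta=-1$.

Fix $T$, and shift the $y$-contour to $y=r+w$, where $w=\mathrm itq+\sqrt t\,v$. On the vertical sides $|1-\zeta|\ge c$, so they are negligible. On the new horizontal side,
$$\Theta\big(\sqrt{y^2+T}\big)=\Theta+qw+E,\qquad E=qD+\tfrac12q'w^2+\tfrac16q''w^3+O(D)+o(1).$$
We have $|\mathrm{Im}\,E|\le C(1+|v|+D)$. For bounded $v$,
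$$\mathrm iE=\mathrm iqD-\tfrac{\mathrm i}2t^2q^2q'-t^{3/2}\kappa v+\tfrac16t^3q^3q''+O(D)+o(1).$$

On this side $|\zeta|=\mathrm e^{-tq^2+O(q)}$, so $\zeta/(1-\zeta)$ may be replaced by $\zeta$. The Gaussian law of $y$, multiplied by $\mathrm e^{\mathrm iqw}$, becomes $\mathrm e^{-tq^2/2}\phi(v)\,\mathrm dv$. Finally, $D\to0$ and $qD-tnq/(2r)\to0$ in probability, while $\mathbb E\,\mathrm e^{CD}$ stays bounded. Integrating over $v$ and $T$ proves (15).

Now put $g=f-1$. By (14), radii farther than $20q$ from $r$ contribute $o(\mathrm e^{-q^2})$ to each expectation below. On the remaining radii, $|g|\le\mathrm e^{-q^2/2+O(q)}$ and $\log f=g-g^2/2+O(|g|^3)$. Hence
$$\psi_\beta=P_2(\beta^0-1)+P_2\big((W-1)\beta^0\big)-\tfrac12P_1(g^2)+o(\mathrm e^{-q^2}).$$

For bounded $v$ we have $\mathrm e^{-q(r+v)^2}=\mathrm e^{-q^2-2\kappa v+o(1)}$. Throughout the window, this quantity is at most $C\mathrm e^{-q^2+C|v|}$. Moreover, $W-1=(U+o(1))\mathrm e^{-q^2}$. Riemann sums and (12) therefore give
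$$P_2\big((W-1)\beta^0\big)=\mathrm e^{-q^2}\big(U\mathrm e^{4\kappa^2}+o(1)\big).$$
Next use (15) with $t=1$. The square of its rapidly oscillating cosine averages to $1/2$, so
$$\tfrac12P_1(g^2)=\mathrm e^{-q^2}\big(\mathrm e^{2\Delta+2\kappa^2}+o(1)\big).$$
Since $\Theta(\hat r)=\Theta+nq/r+o(1)$, the choice of $U$ yields
$$\mathrm e^{q^2}\psi_\beta(r)=2\mathrm e^{8\Delta}\big(\cos(\widetilde\Theta(r)-\theta_i)-\cos\theta_0\big)+o(1).$$
This gives (13). ∎

## Appendix B: The Shells Near the Origin

### Proof of Lemma 5

Let $s=r^2/2$, and let $k_t(r,\rho)$ be the heat evolution of a unit shell of radius $\rho$. Put $e_n=\rho B_n(r\rho/t)/r$. Differentiating gives
$$t^2\,\partial_s^2k_t/k_t=1-2e_n+e_ne_{n+2}.$$
Thus $\partial_s^2k_t>0$ whenever $e_n<1/2$ or $e_{n+2}>2$.

Take $t_0=3\rho_0^2/n\le1$ and $r_1=3\rho_0$. By (10):

- if $\rho\le\rho_0$, then $e_n\le1/3$ whenever $t=t_0$ or $r=r_1$;
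- if $\rho\ge10\rho_0$, then $e_{n+2}\ge100/39$ whenever $t\le t_0$ and $r\le r_1$.

Consequently, $w=\partial_s^2P_t\mu$ is positive on $\{t=t_0,\ r\le r_1\}$ and on $\{t\le t_0,\ r=r_1\}$. It also solves the radial heat equation in dimension $n+4$.

Let $K'=K-N(\rho_0)$. Replace each shell by a narrow smooth bump, giving each of the $K'$ outer bumps exactly two inflection points in $s$. The positivity statements persist, and (O3) gives $S(w(t_0))\le2K'$. Apply Rolle's theorem twice, and let the widths of the bumps tend to zero. This gives $S(P_{t_0}\mu-1)\le2K'+2$. By (2), $K-K'\le2$. ∎

### Proof of Lemma 6

Here $\mathsf A=Q^3$ and $n=o(Q^2)$. We first bound the mass of $\mu$.

Let $\mu_\rho$ be the part of $\mu$ with radii in $[\rho,\rho+1]$. If it is nonzero, let $\boldsymbol Y_\rho$ be the output for the corresponding normalized input. Then
$$0=\frac1{|\mu_\rho|}\int\psi\,\mathrm d\mu_\rho\ge\log|\mu_\rho|-h(\boldsymbol Y_\rho).$$
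The norm of $\boldsymbol Y_\rho$ has bounded variance. Computing the entropy in polar coordinates gives
$$|\mu_\rho|\le C\omega_n\big((\rho+1)^2+n\big)^{(n-1)/2}.$$
For $\rho\ge r_1/2$, this is at most $C\omega_n\rho^{n-1}$. Also, $\log|\mu|=h(\boldsymbol Y^\star)\le Cn\log Q$.

Let $u(t,r)=P_t\mu(r)-1$, and put $v(\tau)=u(1/\tau,r_1)$. This function is analytic for $\mathrm{Re}\,\tau>0$. Consider $\mathrm{Re}\,\tau\ge1/2$ and $|\tau|\le2Q^3$.

Shells with $|\rho-r_1|>r_1/2$ contribute $o(1)$ to $v$, because $r_1^2\gg n\log Q$. For the other shells, we use the Bessel form of the kernel and the bound $|I_{n/2-1}(z)|\le\mathrm e^{|\mathrm{Re}\,z|}$, valid for $|z|\ge1$. The shells in each unit interval then contribute at most
$$C|\tau|\,r_1\sup_\rho\exp\big(|\rho-r_1|-\tfrac12(\rho-r_1)^2\,\mathrm{Re}\,\tau\big),$$
where the supremum is over the radii of those shells.

Put $T=Q^3$. It follows that $|v|\le Q^C$ on the disc $|\tau-T|\le T-1/2$. The same estimates hold for all real $\tau\ge T$. Since $r_1$ is at distance at least $c/Q$ from the shells, they give $v(\tau)\le-1/2$ there.

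We draw two conclusions. First, by Jensen's formula, $v$ has at most $CT\log Q$ zeros on $[1,\infty)$. Second, the segment $[1,2]$ has harmonic measure at least $c/T$, seen from the center of the disc. The two-constants theorem therefore gives some $t\in[1/2,1]$ with
$$|u(t,r_1)|\ge\exp(-CT\log Q).$$

For this $t$, the function $u(t,\cdot)$ is entire and satisfies $|u(t,r)|\le1+|\mu|\,\mathrm e^{|\mathrm{Im}\,r|^2}$. Jensen's formula on the disc of center $r_1$ and radius $2r_1$ shows that it has at most
$$6r_1^2+C(n+T)\log Q=6r_1^2+o(Q^4)$$
zeros on $[0,r_1]$.

At small times, $u$ has exactly $2(K-N(r_1))$ sign changes beyond $r_1$. Indeed, the sign changes next to the shells already exhaust the number allowed by (O1). By (O3), the number of sign changes beyond $r_1$ at time $t$ is at most $2(K-N(r_1))+CT\log Q$. Combining these counts with (2),
$$2K-3\le2\big(K-N(r_1)\big)+6r_1^2+o(Q^4).$$
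This proves the lemma with $C_0=3$. ∎
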